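# Interactive Coding for Multiterminal Set Disjointness: Exact Sum-Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Set disjointness is studied for $k$ terminals which hold one set each and share a broadcast link. For $k\ge3$, its communication complexity has been known only up to constant factors. For small sets in a large universe, the cost of distinguishing pairwise disjoint sets from sets with an element held by $\theta$ terminals is determined to first order, for vanishing error probability and for all $k$, $\theta$, and ratios of set sizes. The constant is a definite integral over the unit cube, and it is attained by infinitesimal-rate messages which follow a rate-allocation curve. For $\theta=k$ and sets of equal size, the constant is found for every fixed error probability $\epsilon$. For arbitrary subsets of an $n$-element universe and large $k$, the complexity is shown to be $\frac{1-2\epsilon}{1-\epsilon}\,n\log_2k$ to first order.

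## I. Introduction

Many tasks in distributed databases and network monitoring amount to finding out whether records stored at different locations overlap. The answer is one bit, while the records may be far too long to exchange. Interaction lets the terminals rule out most candidates for an overlap cheaply and spend further bits only on those which remain. The total cost then depends on how quickly candidates are ruled out, and by whom.

With two terminals, the best schedule is known when the error probability vanishes. With more terminals, only the order of growth of the cost has been determined. In this paper we obtain the constants. Our starting point is an idea of Ma and Ishwar [1]: let the terminals alternate messages of infinitesimal rate along a curve in a square, so that the total rate becomes an integral over that square.

### A. Problem setting

Terminal $j$, $j=1,\ldots,k$, holds a set $X_j\subseteq[n]$. The terminals share random coins, and every transmitted bit is heard by all of them. We seek the least worst-case number of bits for which the decision is wrong with probability at most $\epsilon$ on every legal input. There are two standard versions.

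In the *small-set problem*, the sizes of the sets are bounded and the universe is large. The terminals must accept if the sets are pairwise disjoint and reject if some element lies in at least $\theta$ of them. For $\theta=2$ this is the problem of deciding whether all records are distinct. For $\theta=k$ it is the promise problem used in streaming lower bounds.

In the *unrestricted problem*, the sets are arbitrary, and the terminals must accept exactly when $X_1\cap\cdots\cap X_k=\emptyset$.

### B. Related work

The closest results fall into three groups.

*1) Interactive source coding:* In [1], the AND of two independent Bernoulli sources was computed with infinitesimal-rate messages, and the achievable sum-rate was expressed through a rate-allocation curve. Infinite-message limits were later characterized by separately concave functionals, for two terminals in [2] and for independent sources on a broadcast link in [3]. These works concern samplewise functions of memoryless sources.

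*2) Two-terminal disjointness:* Håstad and Wigderson [4] showed that $O(s)$ bits suffice for sets of size $s$. Braverman, Garg, Pankratov, and Weinstein [5] found the constants for vanishing error: $2s\log_2e$ bits for small sets and about $0.4827n$ bits for unrestricted sets. Dagan, Filmus, Hatami, and Li [6] showed that a fixed error $\epsilon$ lowers the latter constant by an amount of order $\epsilon\log(1/\epsilon)$.

*3) Multiterminal disjointness:* The promise problem is due to Alon, Matias, and Szegedy [7]. Its order of growth was settled by Gronemeier [8] and Jayram [9], following [10]. Intermediate thresholds were studied in [11]. For the unrestricted problem, Braverman and Oshman [12] proved the bound $\Theta(n\log k+k)$; see also [13]. Filmus, Hatami, Li, and You [14] extended the protocol of [5] to the zero-error AND of $k$ bits and proved that its information cost is optimal for a class of distributions. To our knowledge, the leading constant of the communication has not been determined for any $k\ge3$, or as $k\to\infty$.

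### C. Contributions

We determine the minimum sum-rate of the small-set problem with vanishing error, for every $k$, $\theta$, and size profile (Theorem 1). For $\theta=k$ and equal sizes, we determine it for every fixed error probability (Theorem 2). This goes beyond [5] even for $k=2$. For the unrestricted problem, we find the leading constant as $k\to\infty$, again for every error probability (Theorem 3).

Several ideas are borrowed. The schedule of messages and the product structure of transcripts come from [1], and verification by separate convexity from [2], [3], [5]. The way messages are encoded comes from [4]. Our use of Lemma 1 resembles the surrogate-cost argument for Pandora's box [15]. Lemma 4 adapts the conditioning method of direct product theorems [16], [17]. The basic code and the form of the hard distribution in Theorem 3 follow [12].

*Notation:* Information is measured in nats and code lengths in bits. We write $[n]=\{1,\ldots,n\}$, $\ln^+=\max\{\ln,0\}$, and $f(a)=a\ln a$ with $f(0)=0$. Divergence is denoted by $D$, also between Bernoulli parameters. Vectors are divided coordinatewise, and $\mathbf 1=(1,\ldots,1)$. Integrals with respect to $\mathbf u$ are over $(0,1]^k$.

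## II. Multiterminal Interactive Codes

### A. Interactive code

**Definition 1:** A code of length $c$ consists of a public random variable $\rho$, with finite range and independent of the inputs, and for each value of $\rho$ a binary tree of depth at most $c$. At each internal node a designated terminal broadcasts a bit which is a function of its set. Each leaf is labeled "accept" or "reject."

We denote the transcript by $M$ and the event of acceptance by $\mathcal A$. Private coins can be included in $\rho$.

### B. Probability of error and operational sum-rate

Fix $2\le\theta\le k$ and $\sigma_1,\ldots,\sigma_k>0$, and put $s_j=\lfloor\sigma_js\rfloor$.

**Definition 2:** $R_\epsilon(s)$ is the least length of a code with the following behavior on sets satisfying $|X_j|\le s_j$. It accepts with probability at least $1-\epsilon$ if the sets are pairwise disjoint. It accepts with probability at most $\epsilon$ if some element lies in at least $\theta$ sets.

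We call $R_\epsilon(s)/s$ the sum-rate and let $s\to\infty$, with $n=n(s)$ satisfying $n/s^2\to\infty$. This condition is needed only for the converses. Our codes work for every $n$.

### C. Reduction to a single element

**Definition 3:** A *separate martingale* is a martingale in $[0,\infty)^k$, on a finite probability space, which starts at $\mathbf 1$ and in each step changes at most one coordinate. That coordinate is determined by the past.

Run a code on the following test source. Terminal $j$ draws $s_j$ independent uniform elements $X_{j,1},\ldots,X_{j,s_j}$ of $[n]$. Independently, choose uniform positions $l_j\in[s_j]$ and a uniform element $x\in[n]$. Define
$$U=\big(\rho,\ l_1,\ldots,l_k,\ (X_{j,i})_{j\le k,\ i<l_j}\big),\qquad Y_j=X_{j,l_j}.$$
Let $a_j$ be $n$ times the posterior pmf of $Y_j$ given $(U,M)$, evaluated at $x$.

**Proposition 1:** (i) The vector $\mathbf a$ is the endpoint of a separate martingale.

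(ii) For every event $\mathcal E$ determined by $(\rho,M)$,
$$\sum_js_j\,E[1_{\mathcal E}f(a_j)]\le P(\mathcal E)\,c\ln2+1 .$$

(iii) If the code satisfies Definition 2, then $P(\mathcal A)\ge1-\epsilon-o(1)$, and $E[1_{\mathcal A}\prod_{j\in S}a_j]\le\epsilon$ whenever $|S|\ge\theta$.

*Proof:* (i) Given $\rho$, the inputs leading to a node form a product set. Hence the inputs of different terminals stay independent given $\rho$ and any prefix of $M$, and a bit from terminal $j$ changes only the posterior of $Y_j$. Reveal $(U,x)$ first and then the bits of $M$ one at a time.

(ii) The divergence of the posterior of all inputs from their prior, given $\rho$ and $M=m$, is $\ln(1/P(m|\rho))$. By independence and the chain rule, it also equals $\sum_js_jE[f(a_j)|\rho,m]$. Any set of at most $2^c$ leaves with total probability $p$ satisfies
$$\sum_mP(m|\rho)\ln\frac1{P(m|\rho)}\le p\ln\frac{2^c}{p}\le pc\ln2+1.\tag{1}$$
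Averaging over $\rho$ gives (ii).

(iii) The sets are pairwise disjoint with probability $1-O(s^2/n)$. By Bayes' rule, $E[1_{\mathcal A}\prod_{j\in S}a_j]$ is the probability of acceptance when $Y_j$ is replaced by $x$ for all $j\in S$. Such inputs must be rejected. ∎

## III. Minimum Sum-Rate

### A. Vanishing probability of error

For $\mathbf u\in(0,1]^k$, put $\Lambda_j=\sigma_j/u_j$, and let $\Lambda_{(1)}\le\cdots\le\Lambda_{(k)}$ be these numbers in order. Define
$$C=\int\sum_{i=1}^{k-\theta+1}\Lambda_{(i)}\,d\mathbf u .\tag{2}$$
The integral is finite because the largest $\Lambda_j$ is always omitted.

**Theorem 1:** (i) For every $\epsilon>0$, $R_\epsilon(s)\le Cs\log_2e+O(\sqrt s\log^2s)$.

(ii) $\displaystyle\lim_{\epsilon\downarrow0}\ \liminf_{s\to\infty}R_\epsilon(s)/s=C\log_2e$.

*Proof of achievability:* Let $h=s^{-1/2}$ and $v_t=(1+h)^t\min_j\sigma_j$. Let $T=O(\sqrt s\log s)$ be the first index with $v_T\ge s^2$. The rate-allocation curve is $v\mapsto(\min\{1,\sigma_j/v\})_{j\le k}$, and we write $\pi_j(t)=\min\{1,\sigma_j/v_t\}$.

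For each element of $[n]$, the terminals keep a common list of possible holders, initially all $k$ of them. An element is *active* while its list has at least $\theta$ entries.

In phase $t=1,\ldots,T$, the terminals speak in order. Terminal $j$ considers the active elements whose lists contain $j$. Put $q=\pi_j(t)/\pi_j(t-1)$. For each such element outside $X_j$, it leaves the list independently with probability $1-q$. After phase $T$, each terminal reports whether it holds an active element, and the code accepts if none does. An element held by $\theta$ terminals stays active, so such inputs are always rejected.

To encode a message, the public coins supply independent random subsets of the elements being considered, each containing every element independently with probability $1-q$. Terminal $j$ sends the index of the first subset which misses $X_j$. That subset has exactly the required law.

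If $d$ of the elements being considered belong to $X_j$, the index has mean $q^{-d}$. Except with probability $s^{-2}$, a standard prefix-free code for the integers describes it with $d\log_2(1/q)+O(\log s)$ bits. The overhead of all $kT$ messages is $O(\sqrt s\log^2s)$.

Now suppose that the sets are pairwise disjoint. Charge $\ln(1/q)$ to each of the $d$ elements in each message. The list of an element of $X_j$ evolves as if every $i\ne j$ drew an independent uniform $u_i$ and left in the first phase with $v_t\ge\Lambda_i$, provided that the element is still active.

Let $\Lambda_{-j}$ be the $(\theta-1)$-th largest of $(\Lambda_i)_{i\ne j}$. The element can be active at the start of phase $t$ only if $\Lambda_{-j}>v_{t-1}$. Its total charge is therefore at most $\ln^+(\Lambda_{-j}/\sigma_j)+h$. Moreover,
$$\sigma_j\ln^+\frac{\Lambda_{-j}}{\sigma_j}=\int_0^1\Lambda_j\,1\{\Lambda_j<\Lambda_{-j}\}\,du_j,$$
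and, apart from ties, $\Lambda_j<\Lambda_{-j}$ means that $\Lambda_j$ is among the $k-\theta+1$ smallest values. Summing over $j$ shows that our bounds on the charges have total mean at most $Cs+O(hs)$.

These bounds are independent across elements. They have bounded variance, since $P(\Lambda_{-j}>v)\le\sum_i\sigma_i/v$. By Chebyshev's inequality, the length stays within the bound in (i) with probability $1-o(1)$. The same tail estimate shows that, with probability $1-O(1/s)$, no terminal holds an active element after phase $T$. We make the length bound hold always by stopping and rejecting when it is reached. ∎

The converse, proved in Appendix A, rests on the following property of the unit cube.

**Lemma 1:** Let $F:[0,\infty)^k\to[0,\infty)$ be bounded, continuous, and nondecreasing in each argument. If $\mathbf a$ is the endpoint of a separate martingale, then
$$E\int F(\mathbf a/\mathbf u)\,d\mathbf u\le\int F(\mathbf 1/\mathbf u)\,d\mathbf u .$$

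*Proof:* Fix all arguments of $F$ except the $j$-th, and fix a level $y\ge0$. The set on which $F>y$ is empty, is all of $[0,\infty)$, or is a half-line $(z,\infty)$. The measure of the set of $u_j$ for which $a_j/u_j$ lies in it is accordingly $0$, $1$, or $\min\{1,a_j/z\}$. For $z=0$, the last expression means $1\{a_j>0\}$.

Each of these is concave in $a_j$. Integrating over $y$ and the other coordinates of $\mathbf u$ shows that $\int F(\mathbf a/\mathbf u)d\mathbf u$ is separately concave in $\mathbf a$. Apply Jensen's inequality at each step of the martingale. ∎

**Corollary 1:** If all $\sigma_j=1$, then $\displaystyle C=k\sum_{i=\theta-1}^{k-1}\frac1i$.

*Proof:* For $i\ge2$, the reciprocal of the $i$-th smallest of $k$ independent uniform variables has mean $k/(i-1)$. Sum over $i=\theta,\ldots,k$. ∎

### B. Fixed probability of error

When a fixed error is tolerated, a terminal should sometimes discard an element which it does hold.

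**Theorem 2:** Let $\theta=k$, $\sigma_1=\cdots=\sigma_k=1$, and $0<\epsilon<1/2$. Let $w\in(0,1)$ be the solution of
$$k\int_0^w\frac{dt}{1-t-(k-1)\ln t}=\ln\frac{1-\epsilon}{1-2\epsilon}.\tag{3}$$
Then
$$\lim_{s\to\infty}\frac{R_\epsilon(s)}s=\frac{k}{k-1}\,(1-w)\log_2e .$$

The left side of (3) increases from $0$ to $\infty$, so $w$ exists and is unique. Here and in Appendix B we use the notation
$$\delta=\frac\epsilon{1-\epsilon},\qquad r=e^{-y},\qquad N(y)=1-r+(k-1)y .$$
Then (3) reads
$$\exp\Big(-k\int_{-\ln w}^\infty\frac rN\,dy\Big)=1-\delta .\tag{4}$$

*Proof of achievability:* Fix $y_1>y_0>-\ln w$ and a small step $h$, all independent of $s$. The first stage has one phase for each point $y$ of the grid with spacing $h$ in $[y_0,y_1]$. All elements are initially active.

In the phase at $y$, put $p=h/N(y)$. Each terminal in turn discards active elements independently, with probability $p$ for those outside its set and $rp$ for its own. A discarded element becomes inactive for everyone.

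A terminal with $d$ active elements of its own encodes this as follows. It draws $g\sim\mathrm{Bin}(d,rp)$. The public coins supply independent subsets containing each active element independently with probability $p$, and the terminal names the first one containing exactly $g$ of its elements. This produces the required law.

Each subset qualifies with probability at least $e^{-dD(g/d\|p)}/(d+1)$. So the message has at most $dD(rp\|p)\log_2e+o(s)$ bits with probability $1-o(1)$. Here
$$D(rp\|p)=p(1-r-ry)+O(p^2).$$

As $h\to0$, an element held by exactly one terminal is still active at $y$ with probability tending to
$$\exp\Big(-\int_{y_0}^y\frac{k-1+r}{N}\Big)=\frac{N(y_0)}{N(y)} .$$
Since $\big((1-r)/N\big)'=-(k-1)(1-r-ry)/N^2$, its expected cost tends to
$$N(y_0)\int_{y_0}^{y_1}\frac{1-r-ry}{N^2}\,dy\le\frac{1-e^{-y_0}}{k-1}.$$
Elements evolve independently. On pairwise disjoint inputs, the law of large numbers therefore bounds the length of the first stage by $ks$ times this cost, up to an arbitrarily small multiple of $s$. It also shows that, with probability $1-o(1)$, every terminal has at most $2sN(y_0)/N(y_1)$ surviving elements.

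If either bound is violated, the terminals stop and reject. Otherwise they apply the code of Theorem 1 to the surviving elements. Its length is an arbitrarily small multiple of $s$ when $y_1$ is large. If it accepts, they accept with probability $1-\epsilon+\gamma$, for a small $\gamma>0$.

Pairwise disjoint inputs are accepted with probability $1-\epsilon+\gamma-o(1)$. Inputs with a common element can be accepted only if that element is discarded. By (4), for small $h$ this has probability at most some $\delta'<\delta$. Choose $\gamma$ so that $(1-\epsilon+\gamma)\delta'\le\epsilon$. Letting $h\to0$, $y_1\to\infty$, and $y_0\downarrow-\ln w$ gives the stated rate. ∎

The converse is proved in Appendix B.

## IV. Examples

The following cases show how the sum-rate depends on the number of terminals, the sizes, and the error. Decimal values are rounded numerical evaluations and are not used in any proof.

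### A. Every terminal is useful for detecting a common element: $\theta=k$, $\sigma_j=1$

Under the promise, two terminals could decide on their own, at the sum-rate $2\log_2e\approx2.885$ of [5]. Corollary 1 gives $C=k/(k-1)$. Thus three terminals need only $2.164$, and the sum-rate decreases to $\log_2e\approx1.443$ as $k$ grows. The decrease is strict, so a code which leaves one terminal silent cannot be optimal.

### B. Distinctness costs a harmonic number per element: $\theta=2$, $\sigma_j=1$

There is no promise in this case. Verifying that $k$ sets of size $s$ have no overlap costs
$$\Big(1+\frac12+\cdots+\frac1{k-1}\Big)\log_2e$$
bits for each of the $ks$ elements. For large $k$, this is about $\log_2k+0.833$.

### C. The terminal with the smaller set should start: $k=\theta=2$, $\sigma_1\le\sigma_2$

Here (2) gives $C=\sigma_1(2+\ln(\sigma_2/\sigma_1))$. Terminal 1 speaks alone until $v=\sigma_2$, after which the terminals alternate. The curve has one segment along an edge of the square and one oblique segment, like the optimal curve in [1].

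### D. A fixed error saves more than subsampling: $\theta=k$, $\sigma_j=1$, $\epsilon=1/3$

One way to use the error allowance is to examine a random fraction $1-\delta=1/2$ of the universe. This gives sum-rates $1.44$ for $k=2$ and $1.08$ for $k=3$. The minimum sum-rates in Theorem 2 are $1.13$ and $0.80$.

## V. Unrestricted Sets

Let $R_\epsilon(n,k)$ be the least length of a code which decides whether $X_1\cap\cdots\cap X_k=\emptyset$, with error at most $\epsilon$ on all subsets of $[n]$. In contrast with Example D, subsampling is optimal to first order when $k$ is large.

**Theorem 3:** For all sufficiently large $k$, all $n\ge1$, and all $0\le\epsilon<1/2$,
$$\frac{1-2\epsilon}{1-\epsilon}\,n\log_2k-O(n\log\log k)\ \le\ R_\epsilon(n,k)\ \le\ \frac{1-2\epsilon}{1-\epsilon}\,n\log_2(k+1)+O(k\log(n+1)),$$
with absolute implied constants. In particular, if $k\to\infty$ and $n/k\to\infty$, then $R_{1/3}(n,k)=(\frac12+o(1))\,n\log_2k$.

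*Proof of achievability:* Let $\delta=\epsilon/(1-\epsilon)$, and choose a public random set $I$ of $\lceil(1-\delta)n\rceil$ elements. Each terminal in turn names the elements of $I$ which it lacks and which have not been named before. It sends their number, and then their index among the subsets of that size of the unnamed part of $I$.

The binomial coefficients multiply to a multinomial coefficient, which is at most $(k+1)^{|I|}$. This gives the stated length. The code rejects if an element of $I$ remains unnamed, and otherwise accepts with probability $1-\epsilon$. Inputs with a common element are accepted with probability at most $\delta(1-\epsilon)=\epsilon$. ∎

The converse is proved in Appendix C.

## VI. Concluding Remarks

We have obtained leading constants for multiterminal set disjointness on a broadcast link. For small sets, the optimal codes eliminate candidates gradually along one curve, whose shape is determined by the set sizes or by the error probability.

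Three cases are not settled here. The first is a fixed error probability with $\theta<k$ or with unequal sizes. The second is the promise problem when the sets occupy a constant fraction of the universe. The third is the constant of the unrestricted problem for a fixed $k\ge3$. In the last two, the inputs of different terminals are strongly dependent, and side information may matter.

## Appendix A: Converse Proof for Theorem 1

For $L\ge1$, define
$$f_L(a)=(1+\ln L)a-\int_0^1\min\{a/u,L\}\,du .\tag{A.1}$$
This function equals $f$ on $[0,L]$ and equals the tangent of $f$ at $L$ beyond that point. So it is convex and $f_L\le f$.

*Information inequality:* Take $\mathbf a$ from Proposition 1. Among the numbers $\sigma_j\min\{z_j,L\}$, let $F(\mathbf z)$ be the sum of the $\theta-1$ largest and $G(\mathbf z)$ the sum of the others. Since $Ea_j=1$ and $f_L(1)=0$, equation (A.1) and Lemma 1 give
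$$\begin{aligned}\sum_j\sigma_jEf(a_j)&\ge\int(F+G)(\mathbf 1/\mathbf u)\,d\mathbf u-E\int(F+G)(\mathbf a/\mathbf u)\,d\mathbf u\\&\ge\int G(\mathbf 1/\mathbf u)\,d\mathbf u-E\int G(\mathbf a/\mathbf u)\,d\mathbf u .\end{aligned}\tag{A.2}$$

*Effect of errors:* For large $s$, Proposition 1(iii) gives $P(\mathcal A^c)\le2\epsilon$. By Markov's inequality, it also gives, for each set $S$ of size $\theta$,
$$P\Big(\mathcal A,\ \prod_{j\in S}a_j>\sqrt\epsilon\Big)\le\sqrt\epsilon .$$
Outside these events, at most $\theta-1$ coordinates of $\mathbf a$ exceed $b=\epsilon^{1/(2\theta)}$. In that case $G(\mathbf a/\mathbf u)\le\sum_j\sigma_j\min\{b/u_j,L\}$. The last expectation in (A.2) is therefore at most
$$\Big(\sum_j\sigma_j\Big)\Big[L\Big(2\epsilon+\binom k\theta\sqrt\epsilon\Big)+\int_0^1\min\{b/u,L\}\,du\Big],$$
which tends to zero with $\epsilon$.

*Taking limits:* Each $Ef(a_j)$ is nonnegative. By Proposition 1(ii), the left side of (A.2) is thus at most $(1+o(1))(c\ln2+1)/s$. Let $s\to\infty$, then $\epsilon\to0$, and then $L\to\infty$. By monotone convergence, $\int G(\mathbf 1/\mathbf u)d\mathbf u\to C$. ∎

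## Appendix B: Converse Proof for Theorem 2

We construct a separately convex function, truncate it, and apply it conditionally on acceptance. Put $y_0=-\ln w$.

*Construction:* Let $\beta(y)=y-1+e^{-y}$ for $y\ge0$, and let $\varphi=\beta^{-1}$. If $y=\varphi(b)$ and $r=e^{-y}$, then $\varphi(b)=b+1-r$. For $b>0$,
$$\varphi'(b)=\frac1{1-r},\qquad\varphi''(b)=-\frac r{(1-r)^3}.$$
For a step function $m(v)\ge0$, consider the equation
$$B'(v)=m(v)\,\varphi(B(v)/v),\qquad B\ge0 .\tag{B.1}$$
Since $\varphi$ is continuous and increasing with $\varphi(0)=0$, solutions extend uniquely toward smaller $v$ and depend continuously on their data. A solution which reaches zero stays there as $v$ decreases.

Along a positive solution, write $y=\varphi(B/v)$, and let a dot denote $v\,d/dv$. Then
$$\dot y=1+\frac{(m-1)y}{1-r}.\tag{B.2}$$

Let $B^*$ be the solution with $m\equiv k$ and $B^*(1)=\beta(y_0)$. Along it, $\dot y=N/(1-r)$, so $y\to\infty$ as $v\to\infty$. The identity $(k-1)(1-r)=N'-kr$ gives
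$$v^{k-1}=\frac{N(y)}{N(y_0)}\exp\Big(-k\int_{y_0}^y\frac rN\Big).$$
By (4), it follows that
$$\kappa:=\lim_{v\to\infty}\frac{B^*(v)}{v^k}=\frac{N(y_0)}{(k-1)(1-\delta)} .\tag{B.3}$$

For $\mathbf a\in(0,\infty)^k$, solve (B.1) with $m(v)=\#\{j:a_j\le v\}$, taking $B=B^*$ for $v\ge\max_ja_j$. This solution is constant for $v\le\min_ja_j$. Call the constant $b(\mathbf a)$, and put $b(\mathbf a)=0$ if some $a_j=0$. Define
$$\Gamma(\mathbf a)=\kappa\prod_ja_j-b(\mathbf a),\qquad V(\mathbf a)=\sum_jf(a_j)+\Gamma(\mathbf a).$$
In particular, $V(\mathbf 1)=\kappa-\beta(y_0)$.

**Lemma 2:** (i) For all $i\ne j$, $\ 0\le\Gamma(\mathbf a)\le\min\{\kappa\prod_la_l,\ 2k\sqrt{a_ia_j}\}$.

(ii) $V$ is convex in each coordinate.

*Proof:* (i) We may assume that all coordinates are positive. Let $\Pi(v)=\prod_l\max\{a_l,v\}$. Then $\Pi'=m\Pi/v$, so (B.1) gives
$$(B/\Pi)'=m(1-r)/\Pi\in[0,k/\Pi].$$
The ratio $B/\Pi$ equals $b(\mathbf a)/\prod_la_l$ for small $v$ and tends to $\kappa$ for large $v$. Hence
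$$0\le\Gamma(\mathbf a)\le k\int_0^\infty\prod_l\min\{1,a_l/v\}\,dv .$$
Keep only the factors $i$ and $j$. If $a_i\le a_j$, the integral is then $a_i(2+\ln(a_j/a_i))\le2\sqrt{a_ia_j}$. The remaining bound follows from $b\ge0$.

(ii) Fix $j$ and the other coordinates. If one of them is zero, then $\Gamma=0$ and the claim is clear. Otherwise let $H(v)$ be the value of $b(\mathbf a)$ at $a_j=v$. We must show that $v\ln v-H(v)$ is convex.

From now on, let $m(v)=\#\{i\ne j:a_i\le v\}$. Let $\Phi(v,b)$ be the value near zero of the solution of (B.1) through $(v,b)$. Where $\Phi>0$, it is smooth in $b$, and away from the jumps of $m$ it satisfies
$$\partial_v\Phi+m\,\varphi(b/v)\,\partial_b\Phi=0 .\tag{B.4}$$
Put $\xi=\partial_b\Phi$ and $\chi=\partial_b^2\Phi$. Differentiating (B.4) once and twice in $b$ shows that, along solutions of (B.1),
$$\dot\xi=-\frac{m\xi}{1-r},\qquad\dot\chi=-\frac{2m\chi}{1-r}+\frac{mr\xi}{v(1-r)^3}.$$
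For $v\le\min_{i\ne j}a_i$, we have $\xi=1$ and $\chi=0$. Thus $\xi>0$ and $\chi\ge0$ throughout. Put $\Xi=\xi+vy^2\chi$. Using (B.2),
$$\dot\Xi=-\frac{m\xi}{1-r}\Big(1-\frac{y^2r}{(1-r)^2}\Big)-vy^2\chi\Big(\frac{1+r}{1-r}-\frac2y\Big)\le0 .$$
The two brackets are nonnegative because $\sinh(y/2)\ge y/2\ge\tanh(y/2)$. Also,
$$v\frac{d}{dv}(y\xi)=y\xi\Big(\frac1y-\frac1{1-r}\Big)\le0 .$$
Consequently, wherever $\Phi>0$,
$$\Xi\le1,\qquad y\xi\le\varphi(\Phi/v_1),\qquad\text{where }v_1=\min\{v,\min_{i\ne j}a_i\}.\tag{B.5}$$

Let $B^+$ solve (B.1) with $m+1$ in place of $m$, and agree with $B^*$ for large $v$. Then $H(v)=\Phi(v,B^+(v))$, and $H$ is continuous. Where $H>0$, equation (B.4) gives $H'=y\xi>0$. This expression is continuous across the jumps of $m$. Away from the jumps,
$$H''=\frac\xi v\Big(1+\frac{my}{1-r}\Big)+y\Big(y\chi-\frac{m\xi}{v(1-r)}\Big)=\frac\Xi v\le\frac1v .$$

Since $H'>0$ wherever $H>0$, the set $\{H>0\}$ is empty or a half-line. If its endpoint is positive, the second inequality in (B.5) shows that $H'$ tends to zero there. So $H$ is continuously differentiable on $(0,\infty)$, and $v\ln v-H$ has a nondecreasing derivative. By (i), $H$ is also continuous at zero. ∎

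*Truncation:* With $f_L$ as in (A.1), define
$$g_L(\mathbf a)=\sum_jf_L(a_j)+\kappa\prod_j\min\{a_j,L\}.$$

**Lemma 3:** If $L>1$ and $\mathbf a$ is the endpoint of a separate martingale, then
$$Eg_L(\mathbf a)\ge V(\mathbf 1)-2k^2L^{-1/2}.$$

*Proof:* By Skorokhod embedding, carry out each step as a continuous martingale in the moving coordinate which stays within the range of that step. Let $\tilde{\mathbf a}$ be the state when some coordinate first equals $L$, or the endpoint if this never happens. Separate convexity and optional stopping give
$$V(\mathbf 1)\le EV(\tilde{\mathbf a}),\qquad Ef(\tilde a_j)=Ef_L(\tilde a_j)\le Ef_L(a_j).$$
If $L$ is never reached, then $\Gamma(\tilde{\mathbf a})\le\kappa\prod_j\min\{a_j,L\}$.

For each $j$, fix some $i\ne j$. Only one coordinate moves at a time, so $E[\tilde a_i\tilde a_j]=1$. Also $P(\tilde a_j=L)\le1/L$. By Lemma 2(i) and the Cauchy–Schwarz inequality,
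$$E\big[\Gamma(\tilde{\mathbf a})\,1\{\tilde a_j=L\}\big]\le2kL^{-1/2}.$$
Summing over $j$ proves the lemma. ∎

*Conditioning on acceptance:* Take the test source of Section II-C, and let $Q=P(\,\cdot\,|\mathcal A)$. For large $s$ we have $P(\mathcal A)\ge1/3$, and hence $D(Q\|P)\le\ln3$.

**Lemma 4:** There are endpoints $\mathbf a'$ of separate martingales such that, for every bounded uniformly continuous $G$, $\ E_QG(\mathbf a)-EG(\mathbf a')\to0$ as $s\to\infty$.

*Proof:* Insert blank symbols so that the speaker $j(t)$ of the $t$-th symbol $M_t$ follows a fixed cyclic order. Define a law for $(U,\mathbf Y,M)$ by
$$P'(u,\mathbf y,m)=Q(u)\,n^{-k}\prod_tQ(m_t\,|\,y_{j(t)},u,m^{t-1}),$$
choosing undefined conditional laws arbitrarily. Under $P'$, the $Y_j$ are independent and uniform, and each speaker uses only its own $Y_j$ and public data. The normalized posteriors $\mathbf a'$, evaluated at a uniform $x$, therefore come from a separate martingale.

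By the chain rule,
$$D(Q\|P')=\sum_jD(Q_{Y_j|Y_{<j},U}\,\|\,\mathrm{unif})+\sum_{i\ne j}\ \sum_{t:\,j(t)=i}I_Q(M_t;Y_j\,|\,Y_i,Y_{<j},U,M^{t-1}),$$
where conditional divergences are averaged under $Q$.

Consider the term indexed by $j$ or by $(i,j)$, and fix all positions except $l_j$. Apart from $M^{t-1}$, the conditioning consists of the first $l_j-1$ samples of terminal $j$ and a variable $Z$. This variable consists of $\rho$ and some samples of the other terminals, and it does not depend on $l_j$. Let $\mathbf X_j$ be the full sample sequence of terminal $j$. Averaging over $l_j$, the chain rule turns the two kinds of term into
$$\frac1sD(Q_{\mathbf X_j|Z}\|P_{\mathbf X_j})\qquad\text{and}\qquad\frac1s\sum_{t:\,j(t)=i}I_Q(M_t;\mathbf X_j\,|\,Z,M^{t-1}).$$

The first is at most $D(Q\|P)/s$. For the second, under $P$ the symbol $M_t$ is independent of $\mathbf X_j$ given $(Z,M^{t-1})$, since $i\ne j$. Each mutual information is therefore at most
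$$D(Q_{M_t|\mathbf X_j,Z,M^{t-1}}\,\|\,P_{M_t|\mathbf X_j,Z,M^{t-1}}).$$
These divergences sum over $t$ to at most $D(Q\|P)$. Altogether $D(Q\|P')\le(k^2\ln3)/s$, and Pinsker's inequality gives $\|Q-P'\|_1\to0$.

The event $\mathcal A$ is determined by $(U,M)$, so $\mathbf a$ is also the vector of normalized posteriors under $Q$. Comparing conditional laws gives $E_Q|a_j-a'_j|\le2\|Q-P'\|_1$. Boundedness and uniform continuity of $G$ complete the proof. ∎

*Taking limits:* The function $g_L(\mathbf a)-(1+\ln L)\sum_ja_j$ is bounded and uniformly continuous, and $E_Qa_j=Ea'_j=1$. Lemmas 3 and 4 therefore give
$$E_Qg_L(\mathbf a)\ge V(\mathbf 1)-2k^2L^{-1/2}-o(1).$$
On the other hand, Proposition 1(ii), with $\mathcal E=\mathcal A$, and Proposition 1(iii) give
$$E_Qg_L(\mathbf a)\le\sum_jE_Qf(a_j)+\kappa E_Q\prod_ja_j\le\frac{c\ln2+3}s+\kappa\delta+o(1).$$
Let $s\to\infty$ and then $L\to\infty$. By (B.3),
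$$\liminf_{s\to\infty}\frac{R_\epsilon(s)\ln2}{s}\ge\kappa(1-\delta)-\beta(y_0)=\frac{1-w}{k-1}+y_0-(y_0-1+w)=\frac{k(1-w)}{k-1}.\qquad∎$$

## Appendix C: Converse Proof for Theorem 3

Represent the sets by their indicator bits. For large $k$, put
$$\eta=1/\ln k,\qquad\lambda=K=\eta^{-2},\qquad\zeta=\eta^7,\qquad t=\lambda/k .$$
For each element $i$ independently, choose a uniform terminal $Z_i$ and set its bit to zero. Set each other bit to zero independently with probability $t$. Call the resulting law $P$. The intersection is always empty, so $P(\mathcal A)\ge1-\epsilon$.

*Information inequality:* Given $Z^n$, all bits are independent. For $j\ne Z_i$, let $p_{j,i}$ be the posterior probability, given $(\rho,Z^n,M)$, that terminal $j$ lacks element $i$. The divergence of the full posterior from the product prior is $\ln(1/P(M|\rho,Z^n))$. It is at least the sum of the marginal divergences. As in (1),
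$$P(\mathcal A)\,c\ln2+1\ge\sum_iE\Big[1_{\mathcal A}\sum_{j\ne Z_i}D(p_{j,i}\|t)\Big].\tag{C.1}$$

*A single element:* Fix $i$, and let $\omega=(\rho,(Z_{i'})_{i'\ne i},M)$. If element $i$ is assigned the bits $\mathbf x\in\{0,1\}^k$, the product structure of transcripts shows that $\omega$ has probability of the form $c_0(\omega)\prod_jc_j(\omega|x_j)$.

Let $P_z$ be the law of $\omega$ when these $k$ bits are independently zero with probability $z$. Under $P_0$ the sets have a common element, so $P_0(\mathcal A)\le\epsilon$. When $P_t(\omega)>0$, define
$$p_j=\frac{t\,c_j(\omega|0)}{t\,c_j(\omega|0)+(1-t)\,c_j(\omega|1)} .$$
Then $p_{j,i}=p_j$ for $j\ne Z_i$, and
$$P(Z_i=j,\omega)=P_t(\omega)\,p_j/\lambda .\tag{C.2}$$

Under $P$, the law of $\mathbf x$ is the product law with parameter $t$, reweighted by the number of zeros divided by $\lambda$. The number of zeros has mean $\lambda$ and variance at most $\lambda$. So the laws of $\omega$ under $P$ and $P_t$ are within $\ell_1$-distance $\lambda^{-1/2}=\eta$.

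Split the posteriors by size, and put
$$S=\min\Big\{1,\sum_{j:\,p_j>\zeta}p_j\Big\},\qquad W=\sum_{j:\,p_j\le\zeta}p_j .$$

*Small posteriors:* For $t'=(1+K)t$,
$$\frac{P_{t'}(\omega)}{P_t(\omega)}\ge\Big(\frac{1-t'}{1-t}\Big)^k\prod_j(1+Kp_j)\ge\exp\big(-K\lambda-o(1)+K(1-K\zeta)W\big).$$
If $W>\lambda+\eta$, this is at least $e^{K\eta-o(1)}=(1-o(1))k$. Since $P_{t'}$ has total mass one, $P_t(W>\lambda+\eta)\le\eta$ for large $k$.

If $W\le\lambda+\eta$, then
$$\frac{P_0(\omega)}{P_t(\omega)}=\frac{\prod_j(1-p_j)}{(1-t)^k}\ge(1-S)\exp\Big(\lambda-\frac W{1-\zeta}\Big)\ge(1-S)e^{-2\eta}.$$
Summing over accepting $\omega$ and passing from $P_t$ to $P$ gives
$$E[1_{\mathcal A}(1-S)]\le e^{2\eta}\epsilon+2\eta .\tag{C.3}$$

*Large posteriors:* If $p_j>\zeta$, then
$$D(p_j\|t)\ge p_j\ln(p_j/t)-p_j\ge\ell\,p_j,\qquad\text{where }\ell=\ln k-9\ln\ln k-1>0 .$$
Choose weights $q_j(\omega)\in[0,p_j]$ which sum to $S$ and vanish when $p_j\le\zeta$. By (C.2), $Eq_{Z_i}\le1/\lambda=\eta^2$. Together with (C.3), this shows that the $i$-th term of (C.1) is at least
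$$\ell\,E[1_{\mathcal A}(S-q_{Z_i})]\ge\ell\big(P(\mathcal A)-e^{2\eta}\epsilon-3\eta\big).$$
Sum over $i$ and divide by $P(\mathcal A)\ge1-\epsilon>1/2$. We obtain
$$c\ln2\ge n\ell\Big(1-\frac\epsilon{1-\epsilon}-O(\eta)\Big)-2=\frac{1-2\epsilon}{1-\epsilon}\,n\ln k-O(n\ln\ln k).\qquad∎$$
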